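\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,bm}
\newtheorem{result}{Result}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SE}{\mathcal S_E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Pseudoscalar masses determine a covariant quark model\\ in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fits with the one-channel equation of the Covariant Spectator Theory indicate that pseudoscalar masses suffice to predict the other heavy and heavy-light mesons. We prove an exact version of this statement. The pseudoscalar equation is reduced, without approximation, to a one-dimensional operator, from which we obtain a sharp critical coupling and a two-term asymptotic law for the radial excitations. Below the critical coupling, and for given Lorentz structure and cutoff ratios, the pseudoscalar masses above any fixed value uniquely determine the three coupling strengths and all four quark masses. They therefore fix the bound-state equation for every $J^P$. The results hold for scalar and scalar-plus-pseudoscalar confinement, with a constant or a running coupling.
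\end{abstract}

\section{Introduction}

Meson masses are calculated today with lattice QCD, with effective field theories, and with relativistic bound-state equations. In the last approach the interaction kernel contains parameters that have to be taken from data. Its predictive power therefore depends on how small a part of the spectrum is needed to fix them.

The Covariant Spectator Theory (CST)~\cite{Gross} reduces the Bethe-Salpeter equation covariantly to three dimensions by placing one quark on its mass shell. Using its one-channel equation (1CSE), Leit\~ao, Stadler, Pe\~na and Biernat~\cite{Letter,Source} fitted three couplings to nine pseudoscalar masses, with the quark masses held fixed. The outcome was almost the same as that of a fit to 25 states of several spin-parities, and they attributed this to the covariance of the kernel. The quark masses were included in the fits in Ref.~\cite{PRD}. Stadler and Biernat~\cite{SB} have recently extended the model to arbitrary $J^P$ and to a running coupling. Their pseudoscalar fit again predicts most other states well, but it gives a string tension of $0.216$~GeV$^2$, compared with $0.176$~GeV$^2$ in their full fit. These studies are numerical, and they leave open whether different parameters can produce the same pseudoscalar spectrum.

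For the Schr\"odinger equation, a confining potential is determined by the $S$-wave levels together with the wave functions at the origin~\cite{GM}, and quarkonium potentials have been reconstructed from such data~\cite{TQR}. Salpeter kernels have been recovered from a prescribed pseudoscalar amplitude~\cite{LS}. Uzzo and Gross~\cite{UG} studied the stability of the 1CSE with retardation neglected. We know of no uniqueness theorem for the 1CSE, nor of a proof that it has a discrete mass spectrum.

In the present work we prove both for the pseudoscalar channel, keeping retardation, the negative-energy components and the full Dirac structure. The main statement, Result~\ref{r3}, uses masses as its only data and determines all seven couplings and quark masses.

\section{Model and exact reduction}

\subsection{Equation for the vertex function}

Quark 1, of mass $m_1$, is on shell with four-velocity $v$. The meson has momentum $P=(\mu,\mathbf 0)$, and quark 2 carries $p_2=m_1v-P$. Let $\Pi_\pm=(1\pm\slashed v)/2$ and $\Psi=\Pi_+\Gamma\,(m_2-\slashed p_2)^{-1}$, where $\Gamma$ is the vertex function. The 1CSE then reads
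\begin{equation}
\Psi(v)\,(m_2-m_1\slashed v+\mu\gamma^0)=-\Pi_+\Big(\frac{m_1}{2\pi}\Big)^3\int\frac{d^3v'}{v'^0}\,\mathcal V(v,v')\,\Psi(v'),
\label{cse}
\end{equation}
with the convention $(\Theta\otimes\Theta')\Psi=\Theta\Psi\Theta'$. The usual normalization integral, the sum of the squared partial waves, is proportional to $\int (d^3v/v^0)\Tr[\bar\Psi\Psi\gamma^0]$.

\subsection{Kernel for the interaction}

We consider
\begin{equation}
\mathcal V=(\mathbf 1\otimes\mathbf 1+\xi\,\gamma^5\otimes\gamma^5)\,V_L-\gamma^\mu\otimes\gamma_\mu\,(V_G+V_C),
\label{kernel}
\end{equation}
\begin{equation}
V_L=-8\pi\sigma\Big(\frac1{Q^4}-\frac1{Q^4+\Lambda_L^4}\Big),\qquad
V_G=-4\pi\alpha_s(Q^2)\Big(\frac1{Q^2}-\frac1{Q^2+\Lambda_G^2}\Big).
\end{equation}
Here $Q^2=4m_1^2\sinh^2(\zeta/2)$ and $\cosh\zeta=v\cdot v'$. The linear kernel acts on $\Psi(v')-\Psi(v)$ as a principal value, and $V_C$ multiplies $\Psi$ by $-C$. The signs are fixed by the nonrelativistic limit $\sigma r-\alpha_s/r-C$~\cite{PRD}.

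The models of Ref.~\cite{Source} have $\xi=1$, a constant $\alpha_s$, and $\Lambda_L=\Lambda_G=2m_1$. Those of Ref.~\cite{SB} have $\xi=0$ and $\alpha_s(Q^2)=[\beta_0\ln(\tau+Q^2/\Lambda_{\rm QCD}^2)]^{-1}$, where $\tau>1$ and $\Lambda_{\rm QCD}$ are fixed by $\alpha_s(0)$ and the measured coupling at the $Z$ mass. We allow either form of the coupling and any real $\xi$. We write
\begin{equation}
\alpha=\alpha_s(0),\qquad s=\sigma/m_1,\qquad M=m_1-C,
\end{equation}
and assume that these are positive.

Each part of the kernel is a convolution on the mass hyperboloid. Its eigenfunctions are the plane waves $(n\cdot v)^{-1-i\lambda}$, with $n=(1,\hat{\mathbf n})$ lightlike, of the relativistic configuration representation~\cite{Shapiro,KMS}, in which $\lambda/m_1$ plays the role of the distance. The eigenvalues follow from the spherical average of these waves, $\phi_\lambda(\zeta)=\sin\lambda\zeta/(\lambda\sinh\zeta)$. They are $sL(\lambda)$ for $V_L$ and $a(\lambda)-m_1$ for $V_G+V_C$, where
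\begin{align}
L(\lambda)&=\frac1\pi\int_0^\infty d\zeta\,\frac{\coth^2(\zeta/2)}{1+Q^4/\Lambda_L^4}\,[1-\phi_\lambda(\zeta)],\\
a(\lambda)&=M-\frac{2m_1}\pi\int_0^\infty d\zeta\,\frac{\alpha_s(Q^2)\cosh^2(\zeta/2)}{1+Q^2/\Lambda_G^2}\,\phi_\lambda(\zeta).
\label{a}
\end{align}
Both functions are even and analytic for $|\im\lambda|<1$. On the real axis they are real, and $a$ has its minimum at $\lambda=0$ because $|\phi_\lambda|\le\phi_0$. For $|\im\lambda|\le3/4$ and $\re\lambda\to+\infty$,
\begin{equation}
L(\lambda)=\lambda+O(1),\qquad a(\lambda)=M-\alpha m_1/\lambda+O(\lambda^{-2}).
\label{asy}
\end{equation}
Indeed, $L$ differs by a bounded amount from $(4/\pi)\int_0^1\zeta^{-2}[1-\sin(\lambda\zeta)/\lambda\zeta]\,d\zeta$, and $\int_0^\infty z^{-3}(z-\sin z)\,dz=\pi/4$. In Eq.~(\ref{a}), replacing the weight by its value $\alpha$ at $\zeta=0$ gives $M-\alpha m_1\tanh(\pi\lambda/2)/\lambda$. The remainder is $O(\lambda^{-2})$ after one integration by parts.

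\subsection{Reduction to one dimension}

Let $v=(\cosh\chi,\hat{\mathbf p}\sinh\chi)$ and $e=(\sinh\chi,\hat{\mathbf p}\cosh\chi)$. A pseudoscalar wave function has two radial components $\psi=(\psi_1,\psi_2)$:
\begin{equation}
\Psi=\gamma^5\Pi_-(\psi_1+\psi_2\slashed e)
=\tfrac12\gamma^5\big(\psi_1+\slashed X+\psi_2\gamma^0\bm\gamma\cdot\hat{\mathbf p}\big),\qquad X=\psi_2e-\psi_1v.
\label{ps}
\end{equation}
Since $\gamma^0=\slashed v\cosh\chi-\slashed e\sinh\chi$, multiplication of $\Psi$ from the right by $\slashed v$ and by $\gamma^0$ acts on $\psi$ as $-\beta$ and $-\beta W$, with
\begin{equation}
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
W=\begin{pmatrix}\cosh\chi&-\sinh\chi\\-\sinh\chi&\cosh\chi\end{pmatrix}.
\end{equation}
If the right-hand side of Eq.~(\ref{cse}) is denoted by $-\mathcal K\psi$, that equation becomes $W^{-1}A\psi=\mu\psi$ with $A=m_1+m_2\beta+\beta\mathcal K$. The normalization integral is proportional to $\int\psi^\dagger W\psi\,\sinh^2\!\chi\,d\chi$.

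We apply $A$ to
\begin{equation}
\varepsilon_\lambda=\Big(\phi_\lambda(\chi),\,-\frac{\phi'_\lambda(\chi)}{1+i\lambda}\Big),\qquad 0<\im\lambda<1,
\end{equation}
whose components are, up to conventions, the even and odd parts of a rank-one Opdam-Cherednik function~\cite{Opdam}. For this choice each of the three terms in Eq.~(\ref{ps}) is an eigenfunction of the convolutions. The first term is $\phi_\lambda$, and the third is proportional to a derivative of $\phi_\lambda$ along a boost, so both have the label $\lambda$. In the second term, $X^\mu$ is minus the average of $n^\mu(n\cdot v)^{-2-i\lambda}$ over $\hat{\mathbf n}$, as one sees by contracting with $v$ and $e$. Its label is $\lambda-i$.

The structure $\gamma^5\otimes\gamma^5$ multiplies the three terms by $(1,-1,1)$, and $-\gamma^\mu\otimes\gamma_\mu$ multiplies them by $(4,-2,0)$. The projector $\Pi_+$ maps them to $\frac12(\psi_1,0)$, $\frac12(\psi_1,\psi_2)$ and $\frac12(0,\psi_2)$. Adding the contributions yields
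\begin{align}
A\varepsilon_\lambda&=a(\lambda)\,\varepsilon_\lambda+b(\lambda)\,\beta\varepsilon_\lambda,\label{Aeps}\\
b(\lambda)&=m_2+\frac s2\big[(1+\xi)L(\lambda)+(1-\xi)L(\lambda-i)\big]+a(\lambda)-a(\lambda-i).
\end{align}
The whole effect of the Dirac structure, including the spin-spin force, is thus contained in imaginary shifts of the central potentials.

Next we combine the two components into one function on the real line,
\[
u(x)=\sinh x\,[\psi_1(|x|)+\sgn(x)\,\psi_2(|x|)].
\]
Then $W=e^{-x}$ and $\beta=-R$, where $(Ru)(x)=u(-x)$, and the norm is that of $e^{-x/2}u$ in $L^2(\mathbb R)$. The function $\lambda\varepsilon_\lambda$ becomes
\begin{equation}
u_\lambda(x)=\frac1{1+i\lambda}\Big(\frac{e^x\sin\lambda x}{\sinh x}-\lambda e^{-i\lambda x}\Big),
\end{equation}
which is entire in $\lambda$. Direct substitution verifies
\begin{equation}
e^xu_\lambda=u_{\lambda+i}-\frac{u_{i-\lambda}}{1+i\lambda},\qquad
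e^xRu_\lambda=\frac{i\lambda}{1+i\lambda}\,u_{i-\lambda}.
\label{shift}
\end{equation}

To a function $F(x)=(2\pi)^{-1/2}\int\hat F(k)e^{ikx}dk$ we assign the wave packet $u=(2\pi)^{-1/2}\int\hat F(k)\,u_{i/2-k}\,dk$. Explicitly,
\begin{equation}
e^{-x/2}u=-i\,\mathcal D\,(\tfrac12-\partial_x)^{-1}F,\qquad
\mathcal D=\partial_x-\frac{\cosh x-R}{2\sinh x}.
\end{equation}
This map is unitary. On even and odd functions $\mathcal D=\partial_x-\kappa$, with $\kappa=\frac12\tanh\frac x2$ and $\frac12\coth\frac x2$, respectively. In both cases $\kappa'+\kappa^2=\frac14$, so that $\|\mathcal Dg\|=\|(\frac12-\partial_x)g\|$. A function orthogonal to the range has, for $x>0$, an even part proportional to $1/\sinh\frac x2$ and an odd part proportional to $1/\cosh\frac x2$. The former is not square integrable. The latter is excluded by the boundary term at $x=0$.

We read Eq.~(\ref{cse}) in the weak sense, tested with the packets for which $F\in C_c^\infty$. On these we use Eqs.~(\ref{Aeps}) and (\ref{shift}), and shift $k\to k+i$ in the term containing $u_{\lambda+i}$. The operator $W^{-1}A$ then sends $\hat F(k)$ to $a(k+i/2)\hat F(k+i)+B(k)\hat F(-k)$. With $D=-i\partial_x$, the pseudoscalar 1CSE takes the form $HF=\mu F$, where
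\begin{equation}
H=e^{x/2}a(D)e^{x/2}+B(D)R,\qquad
B(k)=-\frac{a(\lambda)+i\lambda\,b(\lambda)}{1+i\lambda}\bigg|_{\lambda=k+i/2}.
\label{H}
\end{equation}
As a check, free quarks of equal mass give $H=m_1(e^x-R)$, whose branches $2m_1\cosh x$ and $0$ are the energies $E_{1p}\pm E_{2p}$.

For any masses the free operator is $m_1e^x$ plus a bounded term. States of finite kinetic energy are therefore those with $G\equiv e^{x/2}F\in L^2$, and we take the domain of $H$ to be
\begin{equation}
\{F\in L^2:\ G\in L^2,\ HF\in L^2\}.
\label{dom}
\end{equation}

A last unitary transformation makes the confining term local up to a bounded operator. Let $h_\nu(k)=[(2+ik)/(2-ik)]^\nu$. Since $e^{x/2}h_\nu(D)=h_\nu(D+i/2)e^{x/2}$, the change $H\to h_\nu(D)^\dagger Hh_\nu(D)$ preserves the form of (\ref{dom}) and replaces
\begin{equation}
a(k)\to a(k)\Big(\frac{k^2+9/4}{k^2+25/4}\Big)^{\nu},\qquad B(k)\to B(k)\,h_\nu(k)^{-2}.
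\label{gauge}
\end{equation}
By Eq.~(\ref{asy}), $B=-s|k|+O(1)$. For every $\nu\in\frac14+\mathbb Z$ we therefore obtain
\begin{equation}
H[a,w]=T+\mathcal B,\qquad T=e^{x/2}a(D)e^{x/2}=e^xa(D-\tfrac i2),\qquad \mathcal B=[s\,\partial_x+w(D)]R.
\label{class}
\end{equation}
Here $a$ is real on the real axis, and bounded and analytic for $|\im k|\le\frac12$. The function $w(k)=w(-k)^*$ is bounded. So is $w'$, by Cauchy's estimate in the strip $|\im k|\le\frac14$. Below we also use operators (\ref{class}) with other functions $a$ and $w$ that have these properties.

\section{Results and Discussion}

In this section $c$ and $K$ denote positive constants that may change from line to line. We use the following commutator bound. If $\theta$ is smooth and $\theta'$ has compact support, then $\|[e^{iqx},w(D)]\|\le|q|\,\|w'\|_\infty$ implies
\begin{equation}
\|[\theta(x/\rho),w(D)]\|\le K\|w'\|_\infty/\rho .
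\label{comm}
\end{equation}

\subsection{Critical coupling}

\begin{result}\label{r1}
$H$ is self-adjoint if and only if $a(0)>0$. In that case its positive spectrum consists of isolated eigenvalues of finite multiplicity. If $a$ has a simple real zero, $H$ is not even essentially self-adjoint.
\end{result}

\begin{proof}
By Eq.~(\ref{class}), functions in the domain have locally square-integrable derivatives. We may therefore integrate by parts after inserting an even cutoff $\eta(x/\rho)$. The cutoff can be removed because $G\in L^2$ and $[\eta,\partial_xR]=O(1/\rho)$. This shows that $H$ is symmetric.

Let $\Sigma(x)$ be smooth and odd, with $|\Sigma|\le1$ and $\Sigma=\sgn x$ for large $|x|$. The same argument, with $\{\Sigma,\partial_xR\}=-\Sigma'R$, gives
\begin{align}
\ip{G}{a(D)G}={}&\re\ip{\Sigma F}{HF}+\re\ip{(1-\Sigma)e^xF}{a(D-\tfrac i2)F}\nonumber\\
&+\tfrac s2\ip{F}{\Sigma'RF}-\tfrac12\ip{F}{[\Sigma,w(D)]RF}.
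\label{id}
\end{align}
Suppose that $a(0)>0$, so that $\inf a>0$. Since $(1-\Sigma)e^x$ is bounded,
\begin{equation}
\|G\|^2\le K\big(\|F\|^2+|\ip{\Sigma F}{HF}|\big).
\label{est}
\end{equation}
Replace $e^{x/2}$ in $T$ by $t_j=\min(e^{x/2},j)$. The resulting operator $H_j$ is a bounded perturbation of $s\,\partial_xR$ and hence self-adjoint. It obeys (\ref{est}) with $G=t_jF$, uniformly in $j$, because
\[
(1-\Sigma)\,t_ja(D)t_j=[(1-\Sigma)t_je^{x/2}]\,a(D-\tfrac i2)\,[e^{-x/2}t_j]
\]
is uniformly bounded. For $Y\in L^2$ and nonreal $z$, a weak limit point of $(H_j-z)^{-1}Y$ thus lies in (\ref{dom}) and solves $(H-z)F=Y$. Hence $H$ is self-adjoint.

Suppose that some $\mu>0$ were in the essential spectrum. There would be normalized $F_j$, tending weakly to zero, with $(H-\mu)F_j\to0$. The $G_j$ are bounded by (\ref{est}), and the $F_j'$ are locally bounded in $L^2$. It follows that $F_j\to0$ in $L^2(x_0,\infty)$ for every $x_0$. Therefore $\ip{\Sigma F_j}{F_j}\to-1$, while the second and third terms on the right of Eq.~(\ref{id}) tend to zero. This leaves $\mu\le\frac12\|[\Sigma,w(D)]\|$, which contradicts (\ref{comm}) when $\Sigma$ is chosen to vary slowly.

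Now suppose that $a(0)\le0$. Then $a(k)=(k-k_0)\tilde a(k)$ for some real $k_0$. Let $\theta$ be a smooth step from $0$ at $x\le0$ to $1$ at $x\ge1$, and set $G_0=\theta e^{ik_0x}$ and $F_0=e^{-x/2}G_0$. We have
\[
a(D)G_0=-i\tilde a(D)(\theta'e^{ik_0x}),
\]
so $HF_0\in L^2$. Multiplying $G_0$ by $\eta(x/\rho)$ changes $a(D)G_0$ by $O(\rho^{-1/2})$ in norm. Consequently $\ip{F_0}{HF}=\ip{HF_0}{F}$ for all $F$ in (\ref{dom}). Thus $F_0$ belongs to the domain of $H^\dagger$, but not to that of $H$.

Finally, let $J(x)=J(-x)^*$ be the convolution kernel of $\tilde a(D+k_0)$, which is integrable because $e^{|x|/2}J\in L^2$. Then
\[
\im\ip{F_0}{H^\dagger F_0}=-\tfrac12\iint J(x-x')\,[\theta(x)\theta'(x')+\theta'(x)\theta(x')]\,dx\,dx'=-\tfrac12a'(k_0).
\]
If the zero is simple, $H^\dagger$ is not symmetric.
\end{proof}

For a constant coupling, write $\Lambda_G=2m_1\cosh(\vartheta/2)$, with $\vartheta$ imaginary if $\Lambda_G<2m_1$. An integration by parts in Eq.~(\ref{a}) gives
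\[
a(0)=M-\frac{\alpha m_1}{\pi}\int_0^\infty d\zeta\,\ln\frac{\cosh\zeta+\cosh\vartheta}{\cosh\zeta-1}=M-\alpha m_1\frac{\pi^2+\vartheta^2}{2\pi}.
\]
The condition of Result~\ref{r1} is therefore
\begin{equation}
\alpha<\alpha_c=\frac{2\pi}{\pi^2+\vartheta^2}\Big(1-\frac C{m_1}\Big).
\label{crit}
\end{equation}
For $\Lambda_G=2m_1$ this gives $\alpha_c=(2/\pi)(1-C/m_1)$. In that case $a(k)=M-\alpha m_1\tanh(\pi k/2)/k$ has simple zeros for every $\alpha>\alpha_c$, and the equation then needs an additional boundary condition at infinite momentum.

Critical couplings are familiar from unregularized relativistic equations~\cite{Herbst,CK}. Here one persists despite the Pauli-Villars subtraction. Moreover, $\alpha_c\to0$ as $\Lambda_G\to\infty$, so the cutoff cannot be removed at a constant coupling without crossing the critical value. Table~\ref{tab} shows that the models P1 and P2 of Ref.~\cite{Source} are subcritical, but cease to be so in the charm sector near $\Lambda_G=3m_c$. The three models of Ref.~\cite{SB} are also subcritical. They have $C=0$, $\Lambda_G<2.27\,m_1$ and $\alpha_s(Q^2)\le\alpha<0.53$, whereas Eq.~(\ref{crit}) gives $\alpha_c>0.57$.

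\begin{table}[h]
\centering
\caption{Equation~(\ref{crit}) evaluated for the models of Ref.~\cite{Source}, with $m_c=1.600$~GeV and $m_b=4.892$~GeV. The last two columns give the cutoff at which the fitted $\alpha$ becomes critical.}
\label{tab}
\medskip
\begin{tabular}{|l|cc|cc|cc|}
\hline
 & & & \multicolumn{2}{c|}{$\alpha_c$ at $\Lambda_G=2m_1$} & \multicolumn{2}{c|}{critical $\Lambda_G/m_1$}\\
Model & $\alpha$ & $C$ [GeV] & charm & bottom & charm & bottom\\
\hline
P1 & 0.3643 & 0.3491 & 0.498 & 0.591 & 2.97 & 3.74\\
P2 & 0.3614 & 0.3377 & 0.502 & 0.593 & 3.04 & 3.80\\
\hline
\end{tabular}
\end{table}

\subsection{Mass spectra}

We first need a way to compare spectra. Let $H_t=H[a+t\,\delta a,\,w+t\,\delta w]$, $0\le t\le1$, join two operators (\ref{class}) that have the same $s$ and $\inf a>0$. The proof of Result~\ref{r1} applies uniformly in $t$.

If $(H_t-z)F=e^{x/2}Y$, then $|\im z|\,\|F\|^2\le\|G\|\,\|Y\|$, and (\ref{est}) gives $\|G\|\le K\|Y\|$. Hence $e^{x/2}(H_t-z)^{-1}e^{x/2}$ is bounded, and iterating the resolvent identity shows that $(H_t-z)^{-1}$ is analytic in $t$. By analytic perturbation theory~\cite{Kato}, the positive eigenvalues form analytic branches, with orthonormal eigenfunctions $F_n$ and
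\begin{equation}
\dot\mu_n=\ip{G_n}{\delta a(D)G_n}+\ip{F_n}{\delta w(D)RF_n}.
\label{hf}
\end{equation}
By (\ref{est}), $\|G_n\|^2\le K(1+\mu_n)$, and so $|\dot\mu_n|\le K(1+\mu_n)$. Every sufficiently high level therefore continues through $0\le t\le1$ and changes by at most a bounded factor.

\begin{result}\label{r2}
Let $a(0)>0$, and let $N(\mu)$ count the pseudoscalar masses between a fixed positive value and $\mu$. As $\mu\to\infty$,
\begin{equation}
N(\mu)=\frac{m_1\,\mu}{\pi\sigma}\Big[\ln\frac{4\mu}{m_1-C}-2\Big]+o(\mu).
\label{weyl}
\end{equation}
\end{result}

\begin{proof}
Consider first $H[M,0]=Me^x+s\,\partial_xR$, with counting function $N_M$. For $x>0$ set $F_\pm(x)=F(\pm x)$. The eigenvalue equation is
\[
sF_-'=(\mu-Me^x)F_+,\qquad -sF_+'=(\mu-Me^{-x})F_-,\qquad F_+(0)=F_-(0).
\]
For $\mu>M$ we eliminate $F_-$. The solutions are then the zero modes of the quadratic form
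\[
\int_0^\infty\Big[\frac{s^2|F_+'|^2}{\mu-Me^{-x}}+(Me^x-\mu)|F_+|^2\Big]dx-s|F_+(0)|^2 .
\]
This form has a discrete spectrum and decreases strictly with $\mu$. Its number of negative eigenvalues is therefore $N_M(\mu)$ plus a constant. The boundary term changes that number by at most one, and the denominator lies between $\mu-M$ and $\mu$. Dirichlet-Neumann bracketing on intervals of length $\mu^{-1/2}$ now gives
\[
N_M(\mu)=\frac1{\pi s}\int_0^{\ln(\mu/M)}\!\sqrt{\mu(\mu-Me^x)}\,dx+O(\mu^{1/2}\ln\mu)=\frac\mu{\pi s}\Big[\ln\frac{4\mu}M-2\Big]+o(\mu).
\]

For the full operator, fix $0<\epsilon<M$. Since $a(k)\to M$, a large positive $\nu$ in Eq.~(\ref{gauge}) makes $a\le M+\epsilon$ everywhere, and a large negative $\nu$ makes $a\ge M-\epsilon$ everywhere. Neither choice changes the spectrum. We join these two forms of $H$ to $H[M+\epsilon,0]$ and $H[M-\epsilon,0]$, respectively. The first term of Eq.~(\ref{hf}) then has a definite sign and the second is bounded. Hence
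\[
N_{M+\epsilon}(\mu-K)-K\le N(\mu)\le N_{M-\epsilon}(\mu+K)+K,
\]
where $K$ depends on $\epsilon$ but not on $\mu$. Letting $\mu\to\infty$ and then $\epsilon\to0$ proves Eq.~(\ref{weyl}).
\end{proof}

In particular $\mu_n\sim\pi\sigma n/(m_1\ln n)$, so $\mu_n^2$ is not asymptotically linear in $n$.

\subsection{Determination of the parameters}

\begin{result}\label{r3}
Fix $\xi$, the ratios $\Lambda_L/m_1$ and $\Lambda_G/m_1$, and the choice of a constant or a running coupling. Consider two parameter sets $(\sigma,\alpha,C,m_b,m_c,m_s,m_q)$, each with $m_b>m_c$ and with $a(0)>0$ in the bottom and charm sectors. Suppose that their pseudoscalar $b\bar b$, $c\bar c$, $c\bar s$ and $c\bar q$ masses coincide, with multiplicities, above some value. Then the two sets are identical. In particular, they give the same equation (\ref{cse}) for every flavor content and every $J^P$.
\end{result}

\begin{proof}
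\emph{Step 1: heavy quark masses, $\sigma$ and $C$.} Equation~(\ref{weyl}) determines $s_b=\sigma/m_b$, $s_c=\sigma/m_c$, $M_b=m_b-C$ and $M_c=m_c-C$. These give
\begin{equation}
m_c=\frac{s_b\,(M_b-M_c)}{s_c-s_b},\qquad \sigma=s_cm_c,\qquad C=m_c-M_c,\qquad m_b=M_b+C.
\end{equation}

\emph{Step 2: sums over high levels.} The remaining parameters do not appear in Eq.~(\ref{weyl}). We shall show that changing one of them moves an unbounded number of levels past a high mass $E$.

Take $\nu=\frac14$ and join the operators of the two sets by $H_t$. Let $f$ be continuous, positive on $(1,2)$ and zero elsewhere. For a quantity $X_n$ attached to the $n$th level, define
\[
\SE(X)=E^{-1}\sum_nf(\mu_n/E)\,X_n .
\]
The smoothed number of levels $\sum_n\int_{\mu_n/E}^\infty f$, summed over the high branches, has $t$-derivative $-\SE(\dot\mu)$. If the spectra at $t=0$ and $t=1$ coincide above some value, then
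\begin{equation}
\int_0^1\SE(\dot\mu)\,dt\quad\text{stays bounded as }E\to\infty .
\label{bounded}
\end{equation}
Let $\omega=(1+D^2)^{1/2}$. We claim that, uniformly in $t$,
\begin{equation}
\SE(1)=O(\ln E),\qquad \SE(\|\omega^{-1}G\|^2)=O(1),\qquad \SE(\|\omega^{-1}F\|^2)=O(1/E),
\label{upper}
\end{equation}
and that, for each $t$,
\begin{equation}
\SE(\|\omega^{-1/2}G\|^2)\to\infty .
\label{lower}
\end{equation}

The first bound in (\ref{upper}) follows from Result~\ref{r2}, since the levels change by a bounded factor along the path.

For the second, translate $x$ by $\ln E$. This turns $H_t/E$ into $H^E=T+\mathcal B^E/E$, where $\|\omega^{-1}\mathcal B^E\|\le K$. Set $Z_E=e^{x/2}f(H^E)^{1/2}$, which is uniformly bounded by (\ref{est}). In terms of the Hilbert-Schmidt norm,
\[
\SE(\|\omega^{-p}G\|^2)=\|\omega^{-p}Z_E\|_{\rm HS}^2 .
\]
With $\varrho(x)=e^{x/2}/(1+e^x)$, Eq.~(\ref{class}) gives
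\[
a(D)Z_E=\varrho\,\big[a(D-\tfrac i2)+H^E-\mathcal B^E/E\big]f(H^E)^{1/2}.
\]
Multiply this by $\omega^{-1}$. The first two terms have bounded Hilbert-Schmidt norm, because $\omega^{-1}\varrho$ is Hilbert-Schmidt. The third has operator norm $O(1/E)$ and rank $O(E\ln E)$. Since $\inf a>0$, the second bound follows.

For the third, take the scalar product of the eigenvalue equation with $\omega^{-2}F$. Since $e^{x/2}\omega^{-2}F=[1+(D+\frac i2)^2]^{-1}G$, we obtain
\[
\mu\|\omega^{-1}F\|^2\le K\big(\|\omega^{-1}G\|^2+\|\omega^{-1}F\|\big).
\]
Thus $\|\omega^{-1}F\|^2\le K(\mu^{-1}\|\omega^{-1}G\|^2+\mu^{-2})$, and the first two bounds imply the third.

To prove (\ref{lower}), regard $T$ as the self-adjoint operator with quadratic form $\ip G{a(D)G}$. For nonreal $z$, the functions $F^E=(H^E-z)^{-1}Y$ and $e^{x/2}F^E$ are bounded in $L^2$, the latter by (\ref{est}). Also $\mathcal B^E/E\to0$ on test functions. Every weak limit point of $F^E$ therefore equals $(T-z)^{-1}Y$. Weak convergence of these resolvents implies strong convergence, and hence $f(H^E)^{1/2}\to f(T)^{1/2}$ strongly~\cite{RS}. So $Z_E$ tends weakly to $Z=e^{x/2}f(T)^{1/2}$. The Hilbert-Schmidt norm is lower semicontinuous under weak limits, and it suffices to show that $\|\omega^{-1/2}Z\|_{\rm HS}=\infty$.

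The polar decomposition of $a^{1/2}e^{x/2}$, where $a=a(D)$, gives
\[
ZZ^\dagger=a^{-1/2}\,\tilde Tf(\tilde T)\,a^{-1/2},\qquad \tilde T=a^{1/2}e^xa^{1/2}>0 .
\]
A translation by $\Delta$ commutes with $a$ and multiplies $\tilde T$ by $e^\Delta$. Let $I=[2^l,2^{l+1}]$ and $\Delta=2\pi/2^l$. Let $g$ be normalized, with $\hat g$ constant on $I$ and zero elsewhere. Its translates by $j\Delta$, $j\in\mathbb Z$, form an orthonormal basis of the range of the projector $1_I(D)$. Hence, for large $l$,
\[
\|1_I(D)Z\|_{\rm HS}^2=\Big\langle a^{-1/2}g,\sum_je^{j\Delta}\tilde Tf(e^{j\Delta}\tilde T)\,a^{-1/2}g\Big\rangle\ge c\,2^l ,
\]
because $\Delta\sum_je^{j\Delta}rf(e^{j\Delta}r)\to\int f$ uniformly in $r>0$. On $I$ we have $\omega^{-1}\ge c\,2^{-l}$. Each of these intervals thus contributes at least a fixed positive amount to $\|\omega^{-1/2}Z\|^2_{\rm HS}$, and (\ref{lower}) follows.

\emph{Step 3: the coupling $\alpha$.} In the $c\bar c$ sector, the two sets have the same $m_1$, $m_2$, $s$ and $M$ by Step 1, and they have the same function $L$. Suppose that their couplings differ, and order the sets so that $\delta\alpha>0$. Equations~(\ref{asy}) and (\ref{H}) give
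\[
\delta a(k)=-\frac{m_1\delta\alpha}{|k|}+O(k^{-2}),\qquad
\delta B(k)=-\delta a(\lambda)+\frac{i\lambda\,\delta a(\lambda-i)}{1+i\lambda}=O(k^{-2}),
\]
with $\lambda=k+i/2$. The transformation (\ref{gauge}) preserves these asymptotic forms. By Eq.~(\ref{hf}),
\[
\dot\mu\le-c\,\|\omega^{-1/2}G\|^2+K\|\omega^{-1}G\|^2+K\|\omega^{-1}F\|^2 .
\]
Equations~(\ref{upper}) and (\ref{lower}), with Fatou's lemma, now give $\int_0^1\SE(\dot\mu)\,dt\to-\infty$. This contradicts (\ref{bounded}), so the couplings are equal.

\emph{Step 4: the light quark masses.} In the $c\bar s$ or $c\bar q$ sector, the two operators can now differ only by $\delta m_2\,\hat\beta$, where
\[
\hat\beta=d(D)R,\qquad d(k)=-\frac{k+i/2}{k-i/2}\,h_{1/4}(k)^{-2}.
\]
The operator $\hat\beta$ is self-adjoint, commutes with $\omega$, and satisfies $\hat\beta^2=1$. Furthermore, $\mathcal B-s\omega\hat\beta$ is bounded.

Choose smooth real functions $\theta_\pm(x)=\theta_+(\pm x)$ with $\theta_+^2+\theta_-^2=1$ and $\theta_+=0$ for $x<-1$. The symbols of $\omega$ and $\omega\,d(D)$ have bounded derivatives. By (\ref{comm}), their commutators with $\theta_\pm$ are bounded, and hence so is $\omega[d(D),\theta_\pm]$. Since $\theta_-T$ is bounded as well, the eigenvalue equation gives $\mu\theta_-F=s\omega\hat\beta\theta_+F+O(1)$ in norm. Therefore
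\begin{align}
\ip F{\hat\beta F}&=2\re\ip{\theta_-F}{\hat\beta\theta_+F}+O(\|\omega^{-1}F\|)\nonumber\\
&=\frac{2s}\mu\|\omega^{1/2}\theta_+F\|^2+O(\|\omega^{-1}F\|+\mu^{-1}).
\label{beta}
\end{align}
By (\ref{upper}) and the Cauchy-Schwarz inequality, the error contributes $o(1)$ to $\SE$, uniformly in $t$.

Equation~(\ref{id}) with $\Sigma=\theta_+^2-\theta_-^2$ shows that $\mu\ip F{\Sigma F}\ge-K$. Thus $\|\theta_+F\|^2\ge\frac13$ for high levels. Let $\mathcal P$ project on $|D|<\epsilon E$ and $\mathcal Q$ on $x<\ln E+\rho$. For $E\le\mu\le2E$ we then have
\[
\tfrac19\le\|(1-\mathcal P)\theta_+F\|^2+\|\mathcal{PQ}\,\theta_+F\|^2+\|(1-\mathcal Q)F\|^2 .
\]
The last term is at most $Ke^{-\rho}$, because $\|G\|^2\le KE$. The sum of the middle term over all levels is at most
\[
\|\mathcal{PQ}\,\theta_+\|^2_{\rm HS}\le\epsilon E(\ln E+\rho+1)/\pi .
\]
Result~\ref{r2} gives $\SE(1)\ge c\ln E$. Taking $\rho$ large and $\epsilon$ small, we conclude that $\SE(\|(1-\mathcal P)\theta_+F\|^2)\ge c\ln E$.

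The main term of Eq.~(\ref{beta}) is at least $s\epsilon\|(1-\mathcal P)\theta_+F\|^2$. Hence $\int_0^1\SE(\ip F{\hat\beta F})\,dt\to\infty$. Since $\dot\mu=\delta m_2\ip F{\hat\beta F}$, condition (\ref{bounded}) forces $\delta m_2=0$.
\end{proof}

Step 3 uses only the asymptotic form (\ref{asy}). The value of $\alpha_s(0)$ is therefore determined even when the two models differ in the running of the coupling or in $\Lambda_G$.

On a compact set of the parameters allowed in Result~\ref{r3}, finitely many masses already determine the parameters to any prescribed accuracy. Otherwise there would be pairs of parameter sets, a fixed distance apart, whose masses agree in windows $[\mu_0,\mu_1]$ with $\mu_0>0$ fixed and $\mu_1\to\infty$. The eigenvalues depend continuously on the parameters, by Eq.~(\ref{hf}) applied to $H/s$. A limit of such pairs would therefore contradict Result~\ref{r3}.

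The assumption on the Lorentz structure cannot be replaced by covariance alone. Add to the kernel (\ref{kernel}) the covariant interaction
\[
\Psi\mapsto\tfrac14V_X(Q^2)\,\gamma_\mu\Tr[\gamma^\mu\Psi].
\]
It annihilates every wave function of the form (\ref{ps}), so no pseudoscalar mass changes. On a nonrelativistic spin-triplet state $\Psi=\Pi_+\slashed\epsilon$, however, it acts after projection with $\Pi_+$ as the arbitrary potential $V_X/2$. The predictive power observed in Refs.~\cite{Letter,Source} thus rests on covariance together with the restriction to the vertices in Eq.~(\ref{kernel}).

\section{Summary and Outlook}

We have reduced the pseudoscalar 1CSE exactly to the one-dimensional operator (\ref{H}). It is self-adjoint precisely below a critical coupling, and its positive spectrum is then discrete and obeys Eq.~(\ref{weyl}). In this range the pseudoscalar masses uniquely determine $\sigma$, $\alpha_s(0)$, $C$ and the four quark masses, and with them the bound-state equation for all spin-parities. This holds for the original model and for its recent version with a running coupling.

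The theorem concerns the exact spectrum of the model, including levels far above the open-flavor thresholds. It does not provide a new fit, nor an error estimate for a fit to the few measured pseudoscalar states. Such an estimate is a natural next step. Two other questions remain open: whether the cutoff ratios are also determined, and what happens when the confining kernel has a vector admixture. Equation~(\ref{H}) extends to the latter case, but $a$ then grows linearly and different estimates are needed.

\end{document}
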